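\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\VV}{\mathbb V}
\newcommand{\LL}{\mathbb L}
\newcommand{\qr}{\mathfrak A}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\gs}{\mathfrak{sl}}
\newcommand{\D}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathcal R}
\newcommand{\mm}{\mathsf m}
\newcommand{\bM}{\mathbf M}
\newcommand{\bc}{\mathbf c}
\newcommand{\vo}{\mathbf o}
\newcommand{\vn}{\mathbf n}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\tF}{\widetilde F}
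\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Non-spherical symplectic reflection algebras]
{A Lie-theoretic construction of non-spherical symplectic reflection algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Etingof, Loktev, Oblomkov and Rybnikov obtained the spherical subalgebra of a
wreath product symplectic reflection algebra of star-shaped type by quantum
Hamiltonian reduction from enveloping algebras. We obtain the whole algebra
$H_{1,k,c}$, for every finite subgroup of $SL_2(\C)$ and all $k,c$, as a
reduction with matrix coefficients by general linear groups of complex rank.
In the star-shaped case this realizes the full rational generalized double
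affine Hecke algebra as a reduction of enveloping algebra quotients. We show
that the construction can be carried out with ordinary groups exactly when
$k/2$ is a nonzero integer.
\end{abstract}

\maketitle

\section*{Introduction}

We realize the wreath product symplectic reflection algebra
$H=H_{1,k,c}(\Gamma_n)$ of \cite{EG}, and not only its spherical subalgebra
$eHe$, as a quantum Hamiltonian reduction. The finite group
$\Gamma\subset SL_2(\C)$ and the parameters $k,c$ are arbitrary.

For $\Gamma$ of type $D_4$, $E_6$, $E_7$ or $E_8$, Etingof, Loktev, Oblomkov and
Rybnikov \cite[Theorem 1.4.1]{ELOR} showed that $eHe$ is a reduction of $m$
quotients of $U(\gs_{n\ell})$. Here $m$ is the number of legs of the affine
Dynkin diagram and $\ell$ is the length of the longest leg. They deduced this
from the realization of $eHe$ by differential operators on quiver
representations \cite{EGGO}, and left non-spherical versions for later work.
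We prove non-spherical versions of both theorems. Put $\kappa=-k/2$. For
$k\ne0$ our isomorphisms read
\begin{align*}
H&\cong\qr\bigl(\D(\Rep_{\kappa n\delta}Q)\otimes\End(\VV^{\otimes n}),\
\gl(\kappa n\delta)\bigr),\\
e_\vn He_\vn&\cong\qr\bigl(U^{\p_1}_{\mu_1}\otimes\dots\otimes
U^{\p_m}_{\mu_m}\otimes\End(V^{*\otimes n}),\ \gs_{\kappa n\ell}\bigr).
\end{align*}
The first holds for every $\Gamma$. In it, $Q$ is the McKay quiver, $\delta$ is
the basic imaginary root, and $\VV$ is the sum of the vertex spaces with
multiplicities $\delta_i$. The second holds in the star-shaped case. In it, $V$
is the vector representation and $e_\vn$ is the idempotent of the branching
vertex. The algebra $e_\vn He_\vn$ is the full rational generalized double
affine Hecke algebra of \cite{EGO}, which is Morita equivalent to $H$ for
generic parameters.

In \cite{ELOR} the parameter $k$ is part of a highest weight. Here it
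determines the rank, so the reductions are in general taken in Deligne's
categories. We determine exactly when this can be avoided. If $\kappa$ is a
positive integer, both isomorphisms hold for ordinary Lie algebras and for all
$c$. For any other $\kappa\neq 0$, and any ordinary dimension vector, the
reduction is a proper quotient of $H$. (The sign of $k$ can be changed without
changing $H$.) For $\kappa=1$ the Lie algebra is $\gs_{n\ell}$, and the
spherical part of our reduction is the reduction of \cite{ELOR}. For other
$\kappa$ the two constructions are related by the exchange
$\kappa\leftrightarrow1/\kappa$; we do not reprove the theorem of \cite{ELOR}.
We also do not decide whether some different construction gives $H$ from an
ordinary Lie algebra when $\kappa\notin\ZZ$.

The proof has two parts. The reduction is generated by the image of $H$ and by
traces of matrices, and a syzygy of the commuting variety expresses the traces
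through $H$. This gives surjectivity. Injectivity for all parameters follows
from a computation of Koszul homology at the single point where $k$, $c$ and
the rank all vanish.

The homomorphism from $H$ to the reduction is not new. In ordinary rank it is
due to Montarani \cite{Mo}, who stated it as a functor on $D$-modules,
extending \cite{CEE,EFM} along lines suggested by Ginzburg. Our contribution is
the isomorphism theorem and the analysis of ordinary rank. The case $n=1$ with
dimension vector $\delta$ goes back to Holland \cite{Ho}. Losev \cite{Lo}
describes $H$ as the endomorphism algebra of a quantized Procesi bundle; we do
not use these bundles. For trivial $\Gamma$ there are multiplicative analogs
in skein theory. Morton and Samuelson \cite{MS} eliminated closed curves from a
tangle algebra of the torus and conjectured that it is the double affine Hecke
algebra of $GL_n$. This was proved for generic parameters in \cite{BCMN}, and
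a version corresponding to $\kappa=1$ was proved in \cite{GJV}. The idea of
computing Koszul complexes of stable invariants by cyclic words is taken from
\cite{EG2,Co}.

Section 1 states the two theorems. Section 2 proves the one on complex rank,
and Section 3 the one on ordinary rank. Section 4 treats representations and
the comparison with \cite{ELOR}. A homological lemma is proved in the appendix.

\section{The Main Theorem}

\subsection{Complex rank}

Let $I$ be a finite set and $\beta\in\C^I$. Let $\mathcal C_\beta$ be the
Karoubian rigid symmetric tensor category freely generated by objects $V_i$ of
dimensions $\beta_i$, $i\in I$ (see \cite{De,Et}). The invariants in a tensor
product of objects $V_i$ and $V_i^*$ have a basis given by the matchings of
factors $V_i$ with factors $V_i^*$, and a closed loop of color $i$ has the
value $\beta_i$. So these spaces do not depend on $\beta$, and compositions
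are polynomial in $\beta$. We write formulas as if the $V_i$ were vector
spaces. This is legitimate, because an identity which is polynomial in $\beta$
can be checked for large integers $\beta_i$.

A \emph{representation of $G=GL(\beta)$} will mean a linear functor
$\mathcal C_\beta^{op}\to\mathrm{Vect}$, that is, a formal cokernel of a map
between direct sums of objects of $\mathcal C_\beta$. Representations form an
abelian category with a right exact tensor product, and the functor of
invariants $A\mapsto A^G=\Hom(\mathbf 1,A)$ is exact. If no $\beta_i$ is an
integer, this is the usual semisimple category of ind-objects. We put
$\g=\gl(\beta)=\bigoplus_i V_i\otimes V_i^*$.

If $\beta\in\ZZ_{\ge0}^I$, we can also take $V_i=\C^{\beta_i}$. We call the
resulting objects \emph{ordinary} and mark them by the superscript $\ord$. By
the first fundamental theorem of invariant theory, the map
$A^G\to(A^\ord)^G$ is surjective.

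\subsection{Quantum Hamiltonian reduction}

Let $A$ be an algebra in the category of representations of $G$. A
\emph{moment map} is a morphism $\mm:\g\to A$ such that
$[\mm(\xi),a]=\hbar\,\xi\cdot a$ for some constant $\hbar$.

\begin{definition}
The \emph{quantum Hamiltonian reduction} of $A$ is
$$
\qr(A,\g,\mm)=(A/A\mm(\g))^G
=\operatorname{Coker}\bigl((A\otimes\g)^G\to A^G\bigr).
$$
\end{definition}

Since $A^G$ commutes with $\mm(\g)$, this is an associative algebra in the
usual sense. For $G=GL(V)$ with $\dim V\ne0$, if the scalars act trivially on
$A$, we define the reduction by $\gs(V)$ by the same formula.

\subsection{Symplectic reflection algebras}

Let $(L,\omega)$ be a symplectic plane with a basis $x,y$ such that
$\omega(x,y)=1$. Let $\Gamma\subset Sp(L)$ be a finite subgroup, $n\ge1$, and
$\Gamma_n=S_n\ltimes\Gamma^n$. A subscript $l$ indicates the $l$-th factor, and
$s_{ll'}$ is a transposition. Fix $k\in\C$ and a class function $c$ on
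$\Gamma\setminus\{1\}$. Put
$$
\kappa=-\frac k2,\qquad \bc=1+\sum_{\gamma\ne1}c_\gamma\gamma,\qquad
\sigma^\gamma_{ll'}=s_{ll'}\gamma_l\gamma_{l'}^{-1},\qquad
T_{ll'}=\sum_{\gamma\in\Gamma}\sigma^\gamma_{ll'}.
$$
In the normalization of \cite{ELOR}, the algebra $H=H_{1,k,c}(\Gamma_n)$ is
the quotient of $\C\Gamma_n\ltimes T(L^n)$ by the relations
\begin{align}
[u_l,v_{l'}]&=\kappa\sum_{\gamma}\omega(\gamma u,v)\sigma^\gamma_{ll'}
\qquad(u,v\in L,\ l\ne l'),\label{rel1}\\
[x_l,y_l]&=\bc_l-\kappa\sum_{l'\ne l}T_{ll'}.\label{rel2}
\end{align}
By the PBW theorem \cite[Theorem 1.3]{EG}, $\gr H=\C\Gamma_n\ltimes S(L^n)$.
If $k,c$ are treated as variables, $H$ is free over $\C[k,c]$. Changing the
signs of the transpositions gives $H_{1,k,c}\cong H_{1,-k,c}$. We write $e$
for the symmetrizer of $\Gamma_n$.

Let $\pi_i$, $i\in I$, be the irreducible representations of $\Gamma$, with
$\pi_\vo$ trivial. Let $Q$ be the McKay graph with some orientation, and let
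$q(\beta)=\sum_i\beta_i^2-\sum_{i\to j}\beta_i\beta_j$ be its Tits form. Put
$$
\delta_i=\dim\pi_i,\qquad
\lambda_i=\lambda(c)_i=|\Gamma|^{-1}\tr_{\pi_i}\bc .
$$
Then $q(\delta)=0$ and $\lambda\cdot\delta=1$.

\subsection{The Weyl algebra}

Let $\VV=\bigoplus_i\pi_i\otimes V_i$, so that $\g=\End_\Gamma\VV$. Let
$\RR=\Hom_\Gamma(L,\End\VV)$ and $\OO=S(\RR^*)$. The tautological matrices
$X(u)\in\OO\otimes\End\VV$, $u\in L$, satisfy
$\gamma X(u)\gamma^{-1}=X(\gamma u)$. Let $\D$ be the Weyl algebra generated
by their entries, with the relations
\begin{equation}\label{weyl}
[X(u)_1,X(v)_2]=\kappa\sum_\gamma\omega(\gamma u,v)\sigma^\gamma_{12}.
\end{equation}
The right hand side is $\kappa|\Gamma|$ times the Poisson bracket on $\RR$
defined by $\omega$ and the trace form. We identify $\D$ with $\OO$ by
symmetrization, so that its product is the Moyal product. Put
$$
A=\D\otimes\End(\VV^{\otimes n}),
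$$
and filter $A$ by the degree in $X$.

Let $M\in\OO\otimes\g$ be the commutator $[X(x),X(y)]$, computed with the
commutative product of $\OO$. Using an auxiliary copy of $\VV$ labeled $0$,
define
\begin{gather*}
\zeta=\bc+\frac\kappa2\sum_\gamma(2-\tr_L\gamma)\tr_\VV(\gamma)\,\gamma^{-1},\\
\bM=M_0+\kappa\sum_{l=1}^nT_{0l}-\zeta_0\in\g\otimes A,\qquad
\mm(\xi)=\tr_0(\xi_0\bM).
\end{gather*}
Note that the coefficient of $1\in\Gamma$ in $\zeta$ equals $1$.

Let $Y=\Rep_\beta Q=\bigoplus_{i\to j}\Hom(V_i,V_j)$. For $\xi\in\g$, let
$\xi_Y$ be the vector field by which $\xi$ acts on functions on $Y$.

\begin{prop}\label{moment}
(i) $\mm$ is a moment map with $\hbar=\kappa|\Gamma|$, and
$$\mm(1)=|\Gamma|\bigl(\kappa n-\kappa q(\beta)-\lambda\cdot\beta\bigr).$$

(ii) If $\kappa\ne0$, then $\D$ is the algebra $\D(Y)$ of differential
operators, and
$$
\frac{\mm(\xi)}{\kappa|\Gamma|}=\xi_Y+\sum_{l=1}^n\xi_l-\chi(\xi),
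$$
where $\chi(\xi)=\sum_i\chi_i\tr_{V_i}\xi$ and
$\chi_i=\lambda_i/\kappa+\beta_i-\sum_{i\to j}\beta_j$.
\end{prop}

\begin{proof}
We have $\omega(x,w)y-\omega(y,w)x=w$ for $w\in L$. The involution
$\sigma_{12}^\gamma$ conjugates $X(w)_1$ to $X(\gamma w)_2$. Hence
\eqref{weyl} gives
$$
[M_1,X(v)_2]=\kappa\sum_\gamma[\sigma^\gamma_{12},X(\gamma^{-1}v)_1]
=\kappa[X(v)_2,T_{12}].
$$
Since $\tr_0(\xi_0T_{0l})=|\Gamma|\xi_l$, it follows that $\mm$ is a moment
map. By the definition of the McKay graph,
$$
|\Gamma|^{-1}\tr_{\pi_i}\zeta=\lambda_i+\frac\kappa2
\Bigl(2\beta_i-\sum_{i\to j}\beta_j-\sum_{j\to i}\beta_j\Bigr).
$$
Together with $\tr M=0$, this gives the value of $\mm(1)$.

Next, $\RR=\bigoplus_{i,j}\Hom_\Gamma(L\otimes\pi_i,\pi_j)\otimes\Hom(V_i,V_j)$,
and the symplectic form pairs the summands $(i,j)$ and $(j,i)$. A choice of
dual bases in the multiplicity spaces identifies $\RR$ with $T^*Y$ (cf.\
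\cite[\S3]{CBH}) and $\D$ with $\D(Y)$. The element
$\tr(\xi M)/(\kappa|\Gamma|)$ is homogeneous quadratic and generates the action
of $\xi$. So it is the symmetrization $\xi_Y-\frac12\tr_Y\xi$ of $\xi_Y$. This
gives (ii).
\end{proof}

Thus the reduction $\qr_\beta:=\qr(A,\g,\mm)$ vanishes unless
\begin{equation}\label{quadric}
\lambda\cdot\beta+\kappa q(\beta)=\kappa n.
\end{equation}
For all $k$ and $c$, the vector $\beta=\kappa n\delta$ is a solution.

\subsection{Enveloping algebra quotients}

Let $d\ge2$ and $\dim V=rd$. Suppose first that $r$ is a positive integer and
$V$ is a vector space. Let $\p\subset\gl(V)$ be the parabolic subalgebra with
$d$ blocks of size $r$. Let $\mu=\sum_{i<d}\mu^i\omega_{ri}$, where
$\omega_j=\varepsilon_1+\dots+\varepsilon_j$. The ordinary algebra $U^\p_\mu$
of \cite{ELOR} is the quotient of the enveloping algebra by the annihilator of
the generalized Verma module with highest weight $\mu$.

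Let $E=(E_{ab})$ be the matrix of standard generators. It is an invariant
element of $U(\gl(V))\otimes\End V^*$. Put $z_i=\sum_{s=i}^{d-1}(\mu^s+r)$ for
$1\le i\le d$. Then the following relations hold in $U^\p_\mu$:
\begin{equation}\label{char}
\prod_{i=1}^d(E-z_i)=0,\qquad
1-\sum_{p\ge0}\frac{\tr E^p}{u^{p+1}}=\prod_{i=1}^d\frac{u-z_i-r}{u-z_i}.
\end{equation}
Indeed, let $\mu$ be dominant integral, and let $L_\mu$ be the irreducible
module. By the Pieri rule, $E$ acts on each component of $L_\mu\otimes V^*$ by
one of the scalars $z_i$. The second relation is the Perelomov--Popov formula
\cite{PP} for $L_\mu$. The general case follows by Zariski density.

\begin{definition}
In complex rank, for any $r\in\C$, we define $U^\p_\mu$ as the quotient of
$U(\gl(V))$ by the relations \eqref{char}.
\end{definition}

The element $\tr E$ is a scalar in $U^\p_\mu$. So for $r\ne0$ this algebra is a
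quotient of $U(\gs(V))$.

\subsection{The Main Theorem}

Suppose for the moment that $\Gamma$ has type $D_4$, $E_6$, $E_7$ or $E_8$.
Then $Q$ is a star with a node $\vn$, and the lengths $(d_1,\dots,d_m)$ of its
legs, counting the node, are $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$.
Put $\ell=d_m$. The other vertices are labeled $(j,i)$ with $1\le i<d_j$,
starting from the outer end of the $j$-th leg. Thus $\delta_\vn=\ell$ and
$\delta_{(j,i)}=i\ell/d_j$. Let $e_\vn\in\C\Gamma^{\otimes n}$ be the $n$-th
tensor power of a primitive idempotent of $\pi_\vn$. By
\cite[Section 2.3]{EGO}, $e_\vn He_\vn$ is the rational generalized double
affine Hecke algebra of rank $n$.

\begin{theorem}\label{thmain}
(i) Let $\Gamma$, $n$, $k$, $c$ be arbitrary, and let $\beta\in\C^I$ be any
solution of \eqref{quadric}, for example $\beta=\kappa n\delta$. The natural
action of $\Gamma_n$ on $\VV^{\otimes n}$ and the assignment
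$u_l\mapsto X(u)_l$ define an isomorphism of filtered algebras
$$
\phi:H_{1,k,c}(\Gamma_n)\xrightarrow{\ \sim\ }
\qr\bigl(\D\otimes\End(\VV^{\otimes n}),\gl(\beta),\mm\bigr).
$$

(ii) Let $\Gamma$ have type $D_4$, $E_6$, $E_7$ or $E_8$, and let $k\ne0$. Let
$\dim V=\kappa n\ell$. Let $\p_j$ have $d_j$ blocks of size
$r_j=\kappa n\ell/d_j$, and put
$$
\mu_j=\sum_{i=1}^{d_j-1}
\Bigl(\frac{\lambda_{(j,i)}}{\kappa}-r_j\Bigr)\omega_{r_ji}.
$$
Then, with $\iota$ the diagonal moment map,
$$
e_\vn H_{1,k,c}e_\vn\cong
\qr\bigl(U^{\p_1}_{\mu_1}\otimes\dots\otimes U^{\p_m}_{\mu_m}
\otimes\End(V^{*\otimes n}),\gs(V),\iota\bigr).
$$
\end{theorem}

The second theorem describes what happens for ordinary groups.

\begin{theorem}\label{thord}
Let $k\ne0$, let $c$ be arbitrary, and let $\beta\in\ZZ^I_{\ge0}$ satisfy
\eqref{quadric}.

(i) The map $\phi^\ord:H_{1,k,c}\to\qr^\ord_\beta$ is surjective.

(ii) If it is injective, then $\kappa$ is a positive integer and
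$\beta_i\ge\kappa n\delta_i$ for all $i$.

(iii) If $\beta=N\delta$, so that $\kappa=N/n$, then $\qr_\beta^\ord$ has
Gelfand--Kirillov dimension $2\gcd(n,N)$.

(iv) If $\kappa$ is a positive integer and $\beta=\kappa n\delta$, then both
parts of Theorem~\ref{thmain} hold for ordinary Lie algebras.
\end{theorem}

\section{Proof of Theorem~\ref{thmain}}

\subsection{Invariants}

Let $F=\C\Gamma\ltimes T(L)$. Let $\tF=\C\Gamma\ltimes T(L\oplus\C\theta)$,
where $\theta$ is odd and commutes with $\Gamma$. Put
$$
F_\natural=F/([F,F]+\C\Gamma),\qquad
\tF_\natural=\tF/([\tF,\tF]+\C\Gamma).
$$
For $\tF$, commutators and symmetric algebras are taken in the super sense. We
represent elements of these quotients by combinations of words of positive
length. An element $w\in F$ gives a matrix $w(X)\in\OO\otimes\End\VV$. We
abbreviate $\tr w(X)$ to $\tr w$.

\begin{lemma}\label{inv}
The map
$$
S(F_\natural)\otimes F^{\otimes n}\otimes\C S_n\to
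(\OO\otimes\End\VV^{\otimes n})^G
$$
which sends $w_1\cdots w_s\otimes a_1\otimes\dots\otimes a_n\otimes\sigma$ to
$\tr w_1\cdots\tr w_s\,a_1(X)_1\cdots a_n(X)_n\,\sigma$ is bijective. The same
holds for $\tF$ and $\OO\otimes\Lambda\g^*$ in place of $F$ and $\OO$, with
$\theta$ sent to the tautological element of $\g^*\otimes\g$.
\end{lemma}

\begin{proof}
This is the stable form of the fundamental theorems on matrix invariants.
Since $\C\Gamma=\bigoplus\End\pi_i$, we have
$(\End\VV^{\otimes p})^G=\C\Gamma_p$. Also
$\RR^*=(L\otimes\End\VV)_\Gamma$. So the invariants of degree $p$ are the
coinvariants $(L^{\otimes p}\otimes\C\Gamma_{p+n})_{\Gamma_p}$. Decompose an
element of $S_{p+n}$ into cycles. The cycles avoiding the last $n$ positions
give the traces. Cutting the other cycles at these positions gives $n$ words
and an element of $S_n$. For $\tF$, replace $L$ by $L\oplus\C\theta$.
\end{proof}

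\subsection{The homomorphism}

The next computation is that of \cite[Section 3]{Mo} in matrix form. For every
invariant $B\in\End\VV\otimes A$, the element $\tr_0(B\bM)$ lies in the image
of $(A\otimes\g)^G$, so it vanishes in $\qr_\beta$.

\begin{lemma}
The homomorphism $\phi$ is well defined.
\end{lemma}

\begin{proof}
The smash product relations are clear, and \eqref{rel1} is \eqref{weyl}. The
map $\End\VV\otimes\End\VV\to\End\VV$ given by multiplication sends
$\sigma^\gamma_{12}$ to $\tr_\VV(\gamma)\gamma^{-1}$. Also
$\omega(\gamma x,y)-\omega(\gamma y,x)=\tr_L\gamma$. Hence, with the product of
$\D$,
$$
[X(x),X(y)]=M+\frac\kappa2\sum_\gamma\tr_L(\gamma)\tr_\VV(\gamma)\gamma^{-1}.
$$
We have $\tr_0(s_{0l}T_{0l'})=T_{ll'}$ for $l'\ne l$, and
$\tr_0(s_{0l}T_{0l})=\sum_\gamma\tr_\VV(\gamma)\gamma_l^{-1}$. Therefore
$$
\tr_0(s_{0l}\bM)=[X(x)_l,X(y)_l]+\kappa\sum_{l'\ne l}T_{ll'}-\bc_l .
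$$
So \eqref{rel2} holds in $\qr_\beta$.
\end{proof}

\subsection{Elimination of traces}

Give $\qr_\beta$ the quotient filtration. Then $\gr\qr_\beta$ is a quotient of
the algebra $(\OO\otimes\End\VV^{\otimes n})^G$. For $f\in S^pL$, let
$\hat f\in L^{\otimes p}\subset F$ be its symmetrization.

\begin{prop}\label{traces}
Let $f\in(S^pL)^\Gamma$ with $p>0$. Then in $\gr\qr_\beta$
\begin{equation}\label{key}
\tr\hat f=\kappa|\Gamma|\sum_{l=1}^n(\gr\phi)(f_l).
\end{equation}
The trace of any word of positive length is a linear combination of such
elements. Consequently $\gr\phi$ and $\phi$ are surjective.
\end{prop}

\begin{proof}
For homogeneous $w\in F$, the top component of $\tr_0(w(X)_0\bM)$ is
$\tr(w[x,y])$. So the map $\tr:F\to\gr\qr_\beta$ factors through
$\C\Gamma\ltimes S(L)$, and it kills commutators. In the latter algebra
\begin{equation}\label{twisted}
[u,g\gamma]=g\,(u-\gamma u)\,\gamma\qquad(u\in L,\ g\in S(L)).
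\end{equation}
For $\gamma\ne1$ the operator $1-\gamma$ is invertible on $L$. Hence the trace
kills $(S^pL)\gamma$ for $p>0$ and $\gamma\ne1$. On $S^pL$ it factors through
averaging over $\Gamma$. This proves the second assertion. It also shows that
$\tr(\hat f\zeta)=\tr\hat f$ in $\gr\qr_\beta$.

Put $\Phi=\hat f(X)\in\OO\otimes\g$, and write $\Phi=\sum_a\Phi^a\otimes\xi_a$
for a basis $\xi_a$ of $\g$. Put $M_a=\tr(\xi_aM)$. With $*$ the Moyal product,
\begin{equation}\label{syz}
\tr_0(\Phi_0\bM)=\sum_a\Phi^a*M_a+\kappa|\Gamma|\sum_l\Phi_l-\tr(\Phi\zeta).
\end{equation}
Since $M_a$ is quadratic, the first sum equals
$$
\sum_a\Phi^aM_a+\frac12\sum_a[\Phi^a,M_a]+(\text{terms of degree }p-2).
$$

We claim that the first two terms vanish. The first is
$\tr(\hat f\,[x,y])\in\OO$. It is zero for all $f\in S^pL$, invariant or not.
Indeed, we may assume $f=u^p$. Choose $v$ with $\omega(u,v)=1$. Then
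$u^p[x,y]=u^p[u,v]=[u,u^pv]$ in $F$. The second term is a multiple of
$\sum_a\xi_a\cdot\Phi^a$. By the invariance of $\Phi$ this equals
$\sum_a\Phi^a\tr(\operatorname{ad}\xi_a)$, which is zero.

So \eqref{syz} has degree at most $p$, and its component of degree $p$ is
$\kappa|\Gamma|\sum_l\Phi_l-\tr(\hat f\zeta)$. As \eqref{syz} vanishes in
$\qr_\beta$, we get \eqref{key}. By Lemma~\ref{inv}, $\gr\qr_\beta$ is
generated by the traces and the image of $\gr\phi$. Hence $\gr\phi$ is
surjective.
\end{proof}

\subsection{Injectivity}

We now let the parameters vary. Put
$$
R=\C[\kappa,c,\beta]\big/\bigl(\lambda(c)\cdot\beta+\kappa(q(\beta)-n)\bigr).
$$
This ring is a domain. Indeed, the defining polynomial is linear in $\kappa$.
A nonconstant common factor of its two coefficients would be a polynomial in
$\beta$ alone. It would be homogeneous, since it divides
$\lambda(c)\cdot\beta$. This is impossible because $q(0)-n\ne0$. Let
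$\mathfrak m\subset R$ be the maximal ideal of the point $\kappa=0$, $c=0$,
$\beta=0$.

All of the above makes sense over $R$ and gives a surjection
$\phi_R:H_R\to\qr_R$. The $R$-modules $H_R$ and
$C_p=(A\otimes\Lambda^p\g)^G$ are free. We have the Chevalley--Eilenberg
differentials
\begin{align*}
\partial(a\otimes\xi)&=a\mm(\xi),\\
\partial(a\otimes\xi\wedge\eta)&=a\mm(\xi)\otimes\eta-a\mm(\eta)\otimes\xi
-\kappa|\Gamma|\,a\otimes[\xi,\eta],
\end{align*}
and $C_1\to C_0\to\qr_R\to0$ is a free presentation. Cokernels commute with
base change. So $\phi_R$ specializes to $\phi$ at every point of $\Spec R$,
and it suffices to prove that $\phi_R$ is injective.

Define a differential on $\tF$ by $\partial\theta=[x,y]-1$ and $\partial F=0$.
Let $\mathsf W=\C\langle x,y\rangle/([x,y]-1)$. The following lemma is proved
in the appendix.

\begin{lemma}\label{homology}
(i) $H_0(\tF)=\C\Gamma\ltimes\mathsf W$, and $H_p(\tF)=0$ for $p>0$.

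(ii) $H_0(\tF_\natural)=0$, and $H_1(\tF_\natural)$ is spanned by the class of
$\theta$.
\end{lemma}

Modulo $\mathfrak m$, the algebra $\D$ is commutative, $\bM=M-1$, and
$\tr_\VV$ vanishes on $\C\Gamma$. Identify $\g$ with $\g^*$ by the trace form,
so that $1\in\g$ becomes $\tr\theta$. Lemma~\ref{inv} then gives an
isomorphism of complexes
$$
C_\bullet/\mathfrak mC_\bullet\cong
S(\tF_\natural)\otimes\tF^{\otimes n}\otimes\C S_n .
$$
Lemma~\ref{homology} and the K\"unneth formula now have two consequences.

First,
$$
\qr_R/\mathfrak m\qr_R=(\C\Gamma\ltimes\mathsf W)^{\otimes n}\otimes\C S_n
=H_{1,0,0},
$$
so $\phi_R$ is an isomorphism modulo $\mathfrak m$.

Second, every cycle in $C_1/\mathfrak mC_1$ is the sum of a boundary and an
element $a\otimes1$ with $a\in C_0/\mathfrak mC_0$. Both summands lift to
cycles in $C_1$, because $\mm(1)=0$ over $R$. Hence
$\operatorname{Tor}_1^R(\qr_R,R/\mathfrak m)=0$.

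Let $K=\operatorname{Ker}\phi_R$. By the second consequence,
$K/\mathfrak mK$ is the kernel of $\phi_R$ modulo $\mathfrak m$. By the first,
$K=\mathfrak mK$. Thus $K\subset\bigcap_j\mathfrak m^jH_R$. This intersection
is zero by Krull's theorem, since $H_R$ is free over the Noetherian domain $R$.

So $\phi$ is bijective for all parameters. Since $\gr\phi$ is surjective,
$\phi$ is an isomorphism of filtered algebras. This proves
Theorem~\ref{thmain}(i).

\subsection{Reduction along a leg}

Consider a quiver $V_1\to V_2\to\dots\to V_d$ with $\dim V_i=ri$, and put
$V=V_d^*$. Let $\LL$ be the reduction of the algebra of differential operators
on $\bigoplus_i\Hom(V_i,V_{i+1})$ by $\bigoplus_{i<d}\gl(V_i)$, at the
character $\sum_i\mu^i\tr_{V_i}$. It is an algebra in the category of
representations of $GL(V)$. Vector fields give a homomorphism
$U(\gl(V))\to\LL$. We use the following case of
\cite[Proposition 2.2.1 and Theorem 2.4.1]{ELOR}.

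\begin{prop}[\cite{ELOR}]\label{legord}
For a positive integer $r$, this homomorphism identifies $\LL^\ord$ with the
ordinary algebra $U^\p_\mu$. Its associated graded algebra is the ring of
functions on the closure of the nilpotent orbit with $r$ Jordan blocks of
size $d$.
\end{prop}

The choice $V=V_d^*$ fixes the convention for highest weights: the maximal
minors of $V_i\to V_d$ span $\det V_i\otimes\Lambda^{ri}V$.

\begin{prop}\label{leg}
In complex rank, $\LL\cong U^\p_\mu$ for all $r$ and $\mu$.
\end{prop}

\begin{proof}
We work over $\C[r,\mu^1,\dots,\mu^{d-1}]$; the statement then follows by
specialization. For $B=\LL$ or $B=U^\p_\mu$, put
$B_{[p]}=(B\otimes\End V_d^{\otimes p})^{GL(V)}$. These spaces determine $B$,
because there are no nonzero maps $V^{\otimes p}\otimes V^{*\otimes p'}\to B$
for $p\ne p'$. We claim that $B_{[p]}$ is spanned by the monomials
\begin{equation}\label{mon}
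E_1^{a_1}\cdots E_p^{a_p}\sigma,\qquad 0\le a_l<d,\quad\sigma\in S_p .
\end{equation}

For $U^\p_\mu$ this follows from the description of matrix invariants and from
\eqref{char}. For $\LL$, pass to the associated graded space. It is spanned by
products of traces of closed paths, of paths from $d$ to $d$, and of
permutations. Write $t_i:V_i\to V_{i+1}$ for the arrows and $t_i^*$ for their
opposites. The relations $t_i^*t_i=t_{i-1}t_{i-1}^*$ hold for $i<d$, where
$t_0=0$. They turn every closed path at a vertex $i$ into a power of
$t_{i-1}t_{i-1}^*$. By cyclicity and induction on $i$, all traces of positive
degree vanish. The symbol of $E$ is $\pm t_{d-1}t_{d-1}^*$, and its $d$-th
power is zero. This proves the claim.

For integers $r\ge p$, the monomials \eqref{mon} are linearly independent in
$\LL^\ord_{[p]}$. To see this, use Proposition~\ref{legord}, evaluate their
symbols at a point of the nilpotent orbit, and apply them to the tensor
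product of generators of $p$ distinct Jordan blocks.

By Zariski density, the monomials form a basis of $\LL_{[p]}$, and an element
of $\LL_{[p]}$ is zero if all its ordinary specializations are. Taking $p=0,1$,
we see that \eqref{char} holds in $\LL$. The resulting homomorphism
$U^\p_\mu\to\LL$ takes a spanning set to a basis for every $p$. So it is an
isomorphism.
\end{proof}

\subsection{End of the proof}\label{stages}

Let $Q$ be a star, oriented towards the node, and let $\beta=\kappa n\delta$
with $\kappa\neq0$. Put $V=V_\vn^*$. The idempotent $e_\vn$ commutes with
$\mm(\g)$, and $e_\vn\VV^{\otimes n}=V^{*\otimes n}$. So part (i) gives
$$
e_\vn He_\vn\cong\qr\bigl(\D(Y)\otimes\End(V^{*\otimes n}),\g,\mm\bigr).
$$
As in \cite[Section 2.5]{ELOR}, we reduce along the legs first. Invariants of
the groups of different legs can be taken separately in the corresponding
tensor factors. This is clear for matchings, and it extends to all
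representations by right exactness.

By Proposition~\ref{moment}, $\chi_{(j,i)}=\lambda_{(j,i)}/\kappa-r_j$. So by
Proposition~\ref{leg}, the reduction along the legs is
$\bigotimes_jU^{\p_j}_{\mu_j}\otimes\End(V^{*\otimes n})$. Since $\mm(1)=0$,
the moment map of the remaining factor $\gl(V)$ now vanishes on the scalars.
On $\gs(V)$ it equals $\kappa|\Gamma|\iota$. This proves
Theorem~\ref{thmain}(ii).

\section{Proof of Theorem~\ref{thord}}

In this section all objects are ordinary, and $\kappa\ne0$. We write $\qr$ for
$\qr^\ord_\beta$. Invariants in complex rank surject onto ordinary ones in each
degree. So Proposition~\ref{traces} holds for $\qr$, which proves part (i).

\subsection{An upper bound for the support}

Let $\Sigma=\Spec S(L)^\Gamma$. The center of $\gr H$ is $Z=\C[S^n\Sigma]$. It
is generated by the power sums $\sum_lf_l$, where $f\in S(L)^\Gamma$ and
$f(0)=0$. Let $\bar Z$ be the image of $Z$ in $\gr\qr$, and put
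$\mathcal S=\Spec\bar Z\subset S^n\Sigma$. Since $\gr\qr$ is finite over
$\bar Z$, the Gelfand--Kirillov dimension of $\qr$ is $\dim\mathcal S$.

Let $\mathcal Z_\beta\subset\RR=T^*Y$ be the variety $M=0$. It is the union of
the conormal bundles to the $G$-orbits in $Y$. Its points are the
$\C\Gamma\ltimes S(L)$-module structures on the $\Gamma$-module $\VV$. The
nonzero joint eigenvalues of $X\in\mathcal Z_\beta$ form free $\Gamma$-orbits.
Let $a_p$ be the multiplicity of each eigenvalue in the orbit
$p\in\Sigma\setminus0$. Then $(\sum a_p)\delta\le\beta$, and
$$
\tr f(X)=|\Gamma|\sum_pa_pf(p)\qquad(f\in S(L)^\Gamma,\ f(0)=0).
$$

\begin{lemma}\label{upper}
Let $\sum_pm_p\,p$ be a point of $\mathcal S$. Then
$\kappa m_p\in\ZZ_{\ge0}$ for all $p\ne0$, and
$\kappa\bigl(\sum_{p\ne0}m_p\bigr)\delta\le\beta$.
\end{lemma}

\begin{proof}
The homomorphism $\OO^G\to\gr\qr$ factors through $(\OO/(M))^G$. By
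Proposition~\ref{traces} its image is $\bar Z$. So our point defines a
character of $(\OO/(M))^G$, which is the evaluation at some
$X\in\mathcal Z_\beta$. By \eqref{key},
$\sum a_pf(p)=\kappa\sum m_pf(p)$ for all $f$ vanishing at $0$. Hence
$a_p=\kappa m_p$ for $p\ne0$.
\end{proof}

If $\phi^\ord$ is injective, it is a filtered isomorphism, and
$\mathcal S=S^n\Sigma$. Applying the lemma to $n$ distinct nonzero points, we
get part (ii).

\subsection{A lower bound for the support}

Now let $\beta=N\delta$. Put $h=\gcd(n,N)$, $a=N/h$ and $b=n/h$, so that
$\kappa=a/b$. By Lemma~\ref{upper}, every point of $\mathcal S$ has the form
$bp_1+\dots+bp_h$. To show that all such cycles occur, we use delta functions
along orbits with $h$ Jordan blocks of size $a$. Similar orbits appear for
trivial $\Gamma$ in \cite[Section 9]{CEE}.

We need two known facts. First, a generic representation of $Q$ of dimension
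$\delta$ has only scalar endomorphisms, and a generic pair of such
representations has no nonzero homomorphisms. This is obvious for trivial
$\Gamma$; otherwise take $Q$ without oriented cycles and see \cite{DR}. Second,
$\mathcal Z_\delta$ is irreducible, because it contains a simple module
\cite[Theorem 1.2]{CB}.

\begin{lemma}\label{points}
For a Zariski dense set of $(p_1,\dots,p_h)\in\Sigma^h$, there is a point
$X\in\mathcal Z_\beta$, lying over some $\rho\in Y$, with the following
properties.

(a) $\tr f(X)=a|\Gamma|\sum_jf(p_j)$ for all $f\in S(L)^\Gamma$.

(b) $\rho=\rho_1\oplus\dots\oplus\rho_h$, where $\dim\rho_j=a\delta$ and
$\End\rho_j=\C[\epsilon]/(\epsilon^a)$. For $i\ne j$ we have
$\Hom(\rho_i,\rho_j)=\Ext^1(\rho_i,\rho_j)=0$.
\end{lemma}

\begin{proof}
Since $q(\delta)=0$, generic orbits in $\Rep_\delta Q$ have codimension one.
Choose a small holomorphic disc $\rho(z)$ of generic representations,
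transversal to the orbits. Choose nonzero conormal vectors $\rho^*(z)$
depending holomorphically on $z$. Choose smaller discs
$\Delta_1,\dots,\Delta_h$ so that $\Hom(\rho(z),\rho(z'))=0$ whenever $z$ and
$z'$ lie in different discs.

The orbits of the points $X(z,w)=(\rho(z),w\rho^*(z))$, with $z\in\Delta_j$ and
$w\in\C$, fill a subset of $\mathcal Z_\delta$ which is open in the classical
topology. It is Zariski dense by irreducibility. The joint spectrum defines a
surjective morphism $\mathcal Z_\delta\to\Sigma$. So the spectra $p(z,w)$ of
these points are Zariski dense in $\Sigma$.

Take $z_j\in\Delta_j$ and $w_j\in\C$, and put $p_j=p(z_j,w_j)$. Substituting
$z=z_j+\epsilon$ with $\epsilon^a=0$ in $X(z,w_j)$ gives a point of
$\mathcal Z_{a\delta}$ over $\rho_j=\rho(z_j+\epsilon)$. Let $X$ be the direct
sum of these points. Then (a) holds.

The representation $\rho_j$ has a filtration with $a$ quotients $\rho(z_j)$.
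So $\Hom(\rho_i,\rho_j)=0$ for $i\ne j$. Then $\Ext^1(\rho_i,\rho_j)=0$ as well,
since the Euler form vanishes on multiples of $\delta$.

Finally, every map $\rho(z_j)\to\rho_j$ is killed by $\epsilon$. Otherwise its
product with a suitable power of $\epsilon$ would split the first order
deformation of $\rho(z_j)$, contrary to transversality. So such maps form a
line, and $\dim\End\rho_j\le a$. This proves (b).
\end{proof}

Let $J$ be the kernel of the homomorphism $\psi:\D^G\to e\qr e$,
$P\mapsto Pe$.

\begin{lemma}\label{vanish}
Every element of $\gr J$ vanishes at the points $X$ of Lemma~\ref{points}.
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the normal bundle of the orbit $G\rho$. Its fiber at $\rho$
is $\mathcal N_\rho=\bigoplus_j\Ext^1(\rho_j,\rho_j)$. Note that
$e\VV^{\otimes n}=S^nV_\vo$. Let $v_j\in V_\vo$ be a nonzero vector of
$\rho_j$ killed by $\epsilon$. Choose $0\ne\nu\in\det\mathcal N_\rho$, and put
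$$
u_0=\nu\otimes(v_1\cdots v_h)^b\in\det\mathcal N_\rho\otimes S^nV_\vo .
$$

We check that the stabilizer $\End\rho\subset\g$ acts on $u_0$ by the character
$\chi$ of Proposition~\ref{moment}. Its nilpotent elements kill $u_0$ and are
killed by $\chi$. The projector onto $\rho_j$ acts by zero on
$\mathcal N_\rho$, hence by $b$ on $u_0$. The value of $\chi$ on this projector
is $\chi(1)/h$. This equals $b$, because $\mm(1)=0$ means $\chi(1)=n$.

Therefore the formula $u(g\rho)=\chi(g)^{-1}gu_0$, for $g$ near $1$, defines a
germ of a holomorphic section of $\det\mathcal N\otimes S^nV_\vo$ with
$\xi\cdot u=\chi(\xi)u$ for all $\xi\in\g$. Let $\mathcal B$ be the
$\D(Y)$-module of germs at $\rho$ of holomorphic delta functions along
$G\rho$. It is filtered by the order of normal derivatives, and $\gr\mathcal B$
consists of germs of sections of $S(\mathcal N)\otimes\det\mathcal N$. So $u$
lies in the lowest piece of $\mathcal B\otimes e\VV^{\otimes n}$, and
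$\mm(\g)u=0$.

It follows that $Pu=Peu=0$ for all $P\in J$. Since $u_0\ne0$, the principal
symbol of $P$ vanishes on the conormal space $\mathcal N_\rho^*$, which
contains $X$.

It remains to compare the two filtrations of $\D(Y)$. The ideal $J$ is stable
under the dilations of $Y$. So $\gr J$ is spanned by the top degree terms of
operators in $J$ that are eigenvectors for the dilations. For such an operator
the top degree term is the principal symbol.
\end{proof}

\subsection{End of the proof}

We have $\gr(e\qr e)=\bar Ze$. By \eqref{key}, $\gr\psi$ is surjective, so its
kernel is $\gr J$.

Let $g\in Z$ have zero image in $\bar Z$. Write $g$ as a polynomial in power
sums $\sum_lf_l$. Let $\tilde g\in\OO^G$ be the same polynomial in the
functions $\tr\hat f/(\kappa|\Gamma|)$. By \eqref{key}, $\tilde g\in\gr J$. By
Lemmas \ref{points} and \ref{vanish},
$$
g(bp_1+\dots+bp_h)=\tilde g(X)=0
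$$
for a dense set of $(p_1,\dots,p_h)$. Thus $\mathcal S$ consists of all cycles
$bp_1+\dots+bp_h$, and it has dimension $2h$. This proves part (iii).

If $\kappa$ is a positive integer, then $b=1$, so $Z$ embeds in $\gr\qr$. Every
nonzero ideal of $\gr H$ meets $Z\setminus0$, because $\gr H$ is torsion free
over $Z$ and becomes simple over the fraction field of $Z$. Hence
$\gr\phi^\ord$ is injective, and $\phi^\ord$ is an isomorphism. The argument of
Subsection~\ref{stages}, with Proposition~\ref{legord} in place of
Proposition~\ref{leg}, completes the proof of part (iv).

\section{Applications}

\subsection{Construction of representations}

Let $k\ne0$. Consider a $\D$-module in the category of representations of $G$.
Call it \emph{equivariant} if $\xi_Y-\chi(\xi)$ acts on it by the natural action
of $\xi\in\g$. Likewise, call a module over $\bigotimes_jU^{\p_j}_{\mu_j}$
equivariant if the diagonal copy of $\gs(V)$ acts by the natural action.

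\begin{corollary}
In the setting of Theorem~\ref{thmain}, the functors
$$
\mathcal M\mapsto(\mathcal M\otimes\VV^{\otimes n})^G,\qquad
\mathcal M\mapsto\Hom_{GL(V)}(V^{\otimes n},\mathcal M)
$$
identify the categories of $H$-modules and of $e_\vn He_\vn$-modules,
respectively, with Serre quotients of the categories of equivariant modules.
In particular, every module arises in this way, and simple equivariant modules
go to simple modules or to zero.
\end{corollary}

\begin{proof}
The first functor is exact and commutes with direct sums. It is represented by
the equivariant module $\mathcal P=\D\otimes_{U(\g)}\VV^{*\otimes n}$, where
$\xi$ is sent to $\xi_Y-\chi(\xi)\in\D$. So $\mathcal P$ is a compact projective
object. Since $\mathcal P\otimes\VV^{\otimes n}=A/A\mm(\g)$, we have
$\End(\mathcal P)^{op}=\qr_\beta=H$. The assertions are standard properties of
$\Hom(\mathcal P,-)$ for such an object. The second functor is treated in the
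same way.
\end{proof}

The same proof applies in ordinary rank, with $H$ replaced by its quotient
$\qr^\ord_\beta$. So by Theorem~\ref{thord}, for $\kappa\in\ZZ_{>0}$ and
$\beta=\kappa n\delta$, Montarani's functor \cite{Mo} produces all $H$-modules.

\subsection{Comparison with the spherical construction}

Let $\Gamma$ have type $D_4$, $E_6$, $E_7$ or $E_8$. Let $\beta=N\delta$ with
$N$ a positive integer. Add to $Q$ a vertex $\mathbf s$ of dimension $1$ and an
arrow $\mathbf s\to\vo$. By \cite{EGGO}, in the form given in
\cite[Theorem 2.3.3]{ELOR}, the algebra $eH_{1,k',c'}(\Gamma_N)e$ is the
ordinary reduction of $\D(Y\oplus V_\vo)$ at the character
$$
\chi'_{\mathbf s}=N\Bigl(\frac{k'}2-1\Bigr),\qquad
\chi'_i=\lambda(c')_i+\beta_i-\sum_{i\to j}\beta_j-\frac{k'}2(\alpha_\vo)_i .
$$
Here $\alpha_\vo\in\C^I$ is the coordinate vector of $\vo$. The main theorem of
\cite{ELOR} is obtained by performing this reduction in stages.

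\begin{corollary}
Let $\kappa=N/n$ and $k'=4/k$. Define $c'$ by
$$\lambda(c')=\kappa^{-1}\lambda(c)+(1-\kappa^{-1})\alpha_\vo .$$
Then there is a surjective homomorphism
$$
eH_{1,k',c'}(\Gamma_N)e\to e\,\qr^\ord_{N\delta}\,e .
$$
If $n$ divides $N$, its target is $eH_{1,k,c}(\Gamma_n)e$. If $N=n$, it is an
isomorphism.
\end{corollary}

\begin{proof}
We have $\chi'_{\mathbf s}=-n-N$. So the reduction of $\D(V_\vo)$ at the vertex
$\mathbf s$ acts on the space of derivatives of order $n$ of the delta
function at $0\in V_\vo$. This space is the irreducible $GL(V_\vo)$-module
$S^nV_\vo\otimes\det V_\vo$. Hence that reduction surjects onto
$\End(S^nV_\vo)=\End(e\VV^{\otimes n})$.

The factor $\det V_\vo$ lowers $\chi'_\vo$ by $1$. By the choice of $c'$ we have
$\chi'_i-(\alpha_\vo)_i=\chi_i$ for all $i\in I$. Reducing by $\g$, we get the
required surjection. The second assertion is Theorem~\ref{thord}(iv). If $N=n$,
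then $(k',c')=(k,c)$, and a surjective endomorphism of a Noetherian algebra is
injective.
\end{proof}

So at $k=-2$ our reduction contains that of \cite{ELOR} as its spherical part.
For trivial $\Gamma$, the symmetry $\kappa\leftrightarrow1/\kappa$ was obtained
in \cite{CEE,EGL} by the same comparison of two reductions.

\section{Appendix: proof of Lemma~\ref{homology}}

(i) We may ignore $\Gamma$. To a word in $x,y,\theta$, attach the word in $x,y$
obtained by replacing each $\theta$ with $xy$. Order the latter words first by
length and then lexicographically, with $x>y$. This filters the complex, and
the associated graded differential sends $\theta$ to $xy$.

Occurrences of $xy$ in a word cannot overlap. So the graded piece attached to a
word is a tensor product of acyclic two-term complexes, one for each
occurrence of $xy$. Only the words $y^ix^j$ contribute to homology, and they
lie in degree zero. This proves (i).

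(ii) Put $\Lambda=\C\Gamma\ltimes\mathsf W$. By \cite{AFLS}, the Hochschild
homology $HH_p(\mathsf W,\mathsf W\gamma)$ is one-dimensional for
$p=\dim L^\gamma$, and it is zero for other $p$. For $\gamma\ne1$ it is spanned
by the class of $\gamma$, as one sees from \eqref{twisted} by induction on the
degree. Taking $\Gamma$-coinvariants of the sum over $\gamma$, we find that
$HH_1(\Lambda)=0$. We also find that the map
$\C\Gamma/[\C\Gamma,\C\Gamma]\to HH_0(\Lambda)$ is onto, with kernel spanned
by $1$.

We claim that $H_1(\tF/[\tF,\tF])=0$. Let $\tF_1$ be the part of $\tF$ of
degree one in $\theta$. Suppose that $w\in\tF_1$ and
$\partial w=\sum_j[a_j,b_j]$ with $a_j,b_j\in F$. The image of
$\sum_ja_j\otimes b_j$ in $\Lambda\otimes\Lambda$ is a Hochschild cycle, hence
a boundary. So $\sum_ja_j\otimes b_j$ is the sum of a Hochschild boundary for
$F$ and an element of $\partial\tF_1\otimes F+F\otimes\partial\tF_1$.

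Apply the commutator map, which kills Hochschild boundaries. We get
$\partial w=\partial w'$ for some $w'\in[\tF_1,F]$. By (i), $w-w'$ is a
boundary. This proves the claim.

The short exact sequence of complexes
$$
0\to\C\Gamma/[\C\Gamma,\C\Gamma]\to\tF/[\tF,\tF]\to\tF_\natural\to0
$$
now gives an exact sequence
$$
0\to H_1(\tF_\natural)\to\C\Gamma/[\C\Gamma,\C\Gamma]\to HH_0(\Lambda)\to
H_0(\tF_\natural)\to0 .
$$
The first map sends the class of $\theta$ to $-1$, and (ii) follows. \qed

\end{document}
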